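\documentclass[aps,pre,amsmath,amssymb,onecolumn]{revtex4-1}
\usepackage{braket}

\begin{document}

\title{Complete Directed Transport of Finite Bosonic Ensembles without Tunneling\\ by Quenches of Spatially Modulated Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transport of few bosons in a finite optical lattice, driven only by quenches of a cosinusoidal contact interaction of fixed amplitude, is studied analytically with all bands included. We prove that a staircase of phase quenches lifts a boson into a single orbital above the barriers and deposits it in another well. For a lattice with one boson more than wells, phase quenches at a fixed wavevector translate the extra boson by any prescribed distance. If the wavevector is quenched as well, any number state can be converted into any other with the same occupied wells, for every particle number and lattice size. At large lattice depth $V_0$ the infidelity is $O(V_0^{-1/8})$ and the transfer time, given in closed form, is proportional to $V_0^{-1/8}$. The transport therefore becomes faster in a deeper lattice, whereas a single quench is shown to require a time exponential in $\sqrt{V_0}$. Finally, no quench sequence of bounded amplitude achieves the transfer in less than a time of order $V_0^{-1/4}$.
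\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms allow the interaction strength to be used as a control field. Optical manipulation of Feshbach resonances shapes the scattering length on submicron scales and changes it rapidly in time \cite{Yamazaki,Clark,Arunkumar}. In an optical lattice this raises the question of how well, and how fast, atoms can be moved by their interactions while the lattice itself is left untouched.

Pla{\ss}mann, Mistakidis and Schmelcher \cite{PMS} addressed this question for a cosinusoidal interaction profile. Their simulations of four bosons in three wells and six bosons in five wells showed that a sudden shift of the phase of the profile induces a directed, oscillating population transfer. It is carried by tunneling and accompanied by some motion over the barriers. Other work has used modulated interactions to engineer correlated hopping \cite{Rapp,Meinert}, and interactions have been shown to enable topological pumping \cite{Lin,Kuno,Viebahn} and rectification \cite{Bilokon}. In particular, Huang et al.\ \cite{Huang} pumped bound pairs by sweeping the phase of a cosinusoidal on-site interaction slowly.

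These schemes operate within the Bose-Hubbard description. There the speed of particle transport is bounded by a multiple of the hopping amplitude, whatever the density-density interactions \cite{Schuch,Faupin,Vu}, and this amplitude falls off as $V_0^{3/4}e^{-2\sqrt{V_0}}$ with the lattice depth \cite{Bloch}. Interaction-driven tunneling through low excited bands \cite{Chatterjee,Cao} is faster, but it still proceeds below the barriers. Sherson et al.\ \cite{Sherson} avoided tunneling by modulating the lattice itself, which lifted a fraction of a condensate above the barriers and recaptured it at remote sites.

In the present work we show that the interaction quenches of Ref.~\cite{PMS} suffice for a complete transfer to a chosen well, in a time that tends to zero as the lattice is deepened. To our knowledge no earlier interaction-driven scheme avoids the exponential slowdown. We combine the lifting and recapture of Ref.~\cite{Sherson} with a traveling interaction profile as in Ref.~\cite{Huang}, now run at high frequency and large wavevector. We also borrow the use of a shared motional mode as a bus \cite{CZ} and the selection of occupation numbers by their interaction shift \cite{Tichy}. The main difficulty is that a contact interaction couples the ensemble to infinitely many bands, and the drive is resonant with a densely populated part of the spectrum. We control these couplings by explicit estimates. All results concern the continuum Hamiltonian and are asymptotic in the lattice depth.

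The paper is arranged as follows. Section~\ref{S2} introduces the setup and two basic estimates. Section~\ref{S3} treats the ground state and derives lower bounds on the transfer time. We then establish the transport by phase quenches (Sec.~\ref{S4}) and by combined quenches of wavevector and phase (Sec.~\ref{S5}). Section~\ref{S6} concludes. Appendix~A proves the basic estimates and Appendix~B bounds the resonant losses.

\section{Setup and multiband expansion}
\label{S2}

We consider $N\ge2$ bosons of mass $M_0$ in $m\ge2$ wells, with hard walls at $x=0$ and $x=L=m\pi$. In recoil units ($\hbar=2M_0=k_0=1$) the Hamiltonian is $H=H_0+W[f]$, where
\begin{equation}
H_0=\sum_{i=1}^N\big[-\partial_{x_i}^2+V(x_i)\big],\qquad V(x)=V_0\cos^2x,\qquad W[f]=\sum_{i<j}f(x_i)\,\delta(x_i-x_j).
\end{equation}
The wells are centered at $X_j=(j-\frac12)\pi$. The interaction profile is
\begin{equation}
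f(x)=g\,[1+a\cos^2(k_1x+\phi)]=\bar g+A\cos(2k_1x+2\phi),\qquad \bar g=g(1+a/2),\quad A=ga/2 .
\label{profile}
\end{equation}
This is the model of Ref.~\cite{PMS} with the origin moved to the left wall. The offset $g>0$ and the amplitude $a>0$ are arbitrary but fixed. In a quench sequence $k_1$ and $\phi$ are piecewise constant in time, and $\mathcal U(t,t_0)$ denotes the exact propagator. Our small parameter is the oscillator length
\begin{equation}
\sigma=V_0^{-1/4}.
\end{equation}
Throughout, $V_0$ is sufficiently large. The positive constants $C$ and $c$, and those in $O(\cdot)$, depend only on $N,m,g,a$.

Let $u_p$ and $\epsilon_p$, $p=1,2,\dots$, be the real single-particle eigenfunctions and their energies. The min-max principle gives $0\le\epsilon_p-p^2/m^2\le V_0$. The harmonic approximation \cite{Simon} gives
\begin{equation}
\epsilon_p=\sigma^{-2}+O(1)\quad(p\le m),\qquad \epsilon_{m+1}\ge\tfrac52\sigma^{-2}.
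\label{low}
\end{equation}
The Gaussians $G_j=(\pi\sigma^2)^{-1/4}e^{-(x-X_j)^2/2\sigma^2}$, cut off near the walls, solve the eigenvalue equation at energy $\sigma^{-2}$ up to a remainder of norm $O(1)$. Projecting them on the lowest band and orthonormalizing therefore yields real Wannier functions $w_j$ with $\|w_j-G_j\|=O(\sigma^2)$. Normalized functions $w$ of the lowest band obey $\|w'\|=O(\sigma^{-1})$ and hence $\|w\|_\infty=O(\sigma^{-1/2})$.

Far above the barriers we use the Liouville-Green approximation \cite{Olver}. With $\bar k^2=\epsilon-V_0/2$, the local wavenumber is $\sqrt{\epsilon-V}=\bar k-V_0\cos(2x)/4\bar k+O(V_0^2/\bar k^3)$, and the approximation has relative error $O(V_0/\bar k^3)$. Imposing the boundary conditions gives, for $p\ge cV_0$ and uniformly in $x$,
\begin{equation}
\epsilon_p=\frac{p^2}{m^2}+\frac{V_0}{2}+O(1),\qquad
u_p(x)=\sqrt{\frac2L}\,\sin\Big(\frac{px}{m}-\beta_p\sin2x\Big)+O(1/p),\qquad \beta_p=\frac{mV_0}{8p}.
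\label{high}
\end{equation}

We single out one such orbital, the transit orbital $u_K$, with $V_0^2\le K\le2V_0^2$. Let $a_j$ and $b$ annihilate a boson in $w_j$ and $u_K$, respectively. The $N$-boson number states built from these $m+1$ orbitals span a space $\mathcal M$. We write $\ket{\vec n}=\ket{n_1,\dots,n_m}$ when the transit orbital is empty. The projector $P_k$ onto the states of $\mathcal M$ with $k$ bosons in transit commutes with $H_0$, and
\begin{equation}
\|(H_0-E_k)P_k\|\le C,\qquad E_k=N\sigma^{-2}+k\Omega,\qquad \Omega=\frac{K^2}{m^2}+\frac{V_0}{2}-\sigma^{-2}.
\end{equation}
The on-site interaction and the couplings to the transit orbital will turn out to be
\begin{equation}
U=\frac{\bar g}{\sqrt{2\pi}\,\sigma},\qquad \lambda=\frac{A}{2\pi^{3/4}\sqrt{3m\sigma}},\qquad \lambda_\nu=(\nu-1)\sqrt\nu\,\lambda .
\label{scales}
\end{equation}
Note the hierarchy $1\ll\lambda\ll U\ll\sigma^{-2}\ll\Omega$.

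\subsection{Basic analysis tools}

Define the restriction to contact by $(\gamma\Psi)(x,x_3,\dots,x_N)=\binom N2^{1/2}\Psi(x,x,x_3,\dots,x_N)$. Then $W[f]=\gamma^\dagger f\gamma$ as a quadratic form on the bosonic states in the Sobolev space $H_0^1$. The first estimate shows that the contact interaction is weak on the scale of the band gap, at every energy.

\medskip\noindent\textbf{Lemma 1.} {\it Let $\Delta_E=|H_0-E|+\sigma^{-2}$. For every real $E$,}
\begin{equation}
\|\gamma\,\Delta_E^{-1/2}\|\le C\sigma^{1/2}.
\label{trace}
\end{equation}

The second estimate bounds the error of an approximate solution. Its constant does not depend on the number of quenches.

\medskip\noindent\textbf{Lemma 2.} {\it Let $f$ be piecewise constant in time with $|f|\le g(1+a)$. Let $Z(t)$ be continuously differentiable in $H_0^1$ and satisfy $[i\partial_t-H(t)]Z=r_1+\gamma^\dagger r_2$ on $[t_0,t_0+\tau]$. Then}
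\begin{equation}
\|Z(t_0+\tau)-\mathcal U(t_0+\tau,t_0)Z(t_0)\|\le C(\tau+\sigma^2)\Big(\sup_t\|r_1\|+\sigma^{-1/2}\sup_t\|r_2\|\Big).
\label{error}
\end{equation}

Both lemmas are proved in Appendix~A.

\section{Ground state properties and limits on the transfer time}
\label{S3}

We first identify the natural initial states for $N=m+1$, the filling of the systems simulated in Ref.~\cite{PMS}. Let $\ket{j}$ be the number state with two bosons in well $j$ and one in every other well, and let $\mathcal D$ be the span of these $m$ states. For any profile (\ref{profile}) that is independent of $V_0$, the ground state $\Psi$ lies within $O(\sigma^{1/4})$ of $\mathcal D$.

To see this, write $\Psi_\perp=(1-P_0)\Psi$. Comparison with a trial state $\ket j$, together with Eq.~(\ref{low}), gives $\|\Delta_{E_0}^{1/2}\Psi_\perp\|^2\le C/\sigma$. Hence $\|\Psi_\perp\|\le C\sigma^{1/2}$ and, by Lemma 1, $\|\gamma\Psi_\perp\|\le C$. Up to $O(\sigma^{-1/2})$, the energy is then at least $E_0$ plus the expectation value of $\sum_jU_j\hat n_j(\hat n_j-1)/2$ in $P_0\Psi$, where $U_j=f(X_j)/\sqrt{2\pi}\sigma$. The minimum of this operator is $\min_jU_j$, and outside $\mathcal D$ it is at least twice as large. The weight outside $\mathcal D$ is thus $O(\sigma^{1/2})$. If $f(X_j)$ is smallest in a single well $j$, the same argument places $\Psi$ within $O(\sigma^{1/4})$ of $\ket j$.

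Next we ask how quickly a number state can be changed, for any $N$.

\medskip\noindent\textbf{Theorem 1.} {\it Let $\ket{\vec n}$ evolve for a total time $T$ under $Q$ successive profiles of arbitrary shape with $0\le f\le g(1+a)$. The distance of the final state from the multiples of $\ket{\vec n}$ is at most}
\begin{equation}
C\min\big\{\,T/\sigma+\sigma,\;\; Q\,\sigma^{1/2}+Te^{-c/\sigma^2}\big\}.
\label{limit}
\end{equation}

Every transfer therefore takes a time $T\ge cV_0^{-1/4}$. A single quench, or any sequence of $o(V_0^{1/8})$ quenches, takes a time $T\ge e^{c\sqrt{V_0}}$, even though sudden changes of the interaction populate higher bands.

\medskip\noindent{\it Proof.} The first bound is Lemma 2 for $Z=e^{-iE_0t}\ket{\vec n}$, where $\|r_1\|\le C$ and $\|r_2\|\le C\sigma^{-1/2}$.

For the second bound fix $f$ and assign each boson $i$ to a well $j(i)$ in accordance with $\vec n$. Confine every boson to its well by hard walls at the barrier tops. Let $\Xi$ be the positive ground state of this problem and $E\le C\sigma^{-2}$ its energy. The noninteracting problem has a gap of at least $\sigma^{-2}$. The interaction is nonnegative and has expectation value $O(\sigma^{-1})$ in the noninteracting ground state. Hence $\|\Xi-\prod_iG_{j(i)}\|\le C\sigma^{1/2}$.

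Following Agmon \cite{Agmon}, put $\rho=c'\sigma^{-2}\sum_i(|x_i-X_{j(i)}|-\pi/8)_+$ and test the eigenvalue equation with $e^{2\rho}\Xi$. This gives
\begin{equation}
\|\nabla(e^\rho\Xi)\|^2+\int\Big[\sum_iV(x_i)-E-|\nabla\rho|^2\Big]e^{2\rho}\,\Xi^2\le0 .
\end{equation}
For small $c'$ the bracket is at least $cV_0$ where $\rho>0$, and at least $-E$ elsewhere. So $\Xi$ and $\nabla\Xi$ have norm $O(e^{-c/\sigma^2})$ in the region where some boson is farther than $\pi/4$ from its center.

Let $\Theta$ be a product of identical smooth cutoffs, one for each boson, equal to one within $\pi/4$ of its center and zero near the barrier tops. Then $(H-E)\Theta\Xi=-2\nabla\Theta\cdot\nabla\Xi-\Xi\nabla^2\Theta$ is exponentially small. After symmetrization we have a state within $C\sigma^{1/2}$ of $\ket{\vec n}$ that is stationary up to $Cte^{-c/\sigma^2}$. Adding these errors for the $Q$ profiles proves the bound. \hfill$\square$

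\section{Dynamics following a staircase of phase quenches}
\label{S4}

Theorem 1 shows that fast transport needs many quenches. We choose them so that the profile approximates a traveling wave. Fix an occupation number $\nu\in\{2,\dots,N\}$, a detuning $q\in[0,2]$ of the wavevector and an angle $\theta$, and set
\begin{equation}
2k_1=\frac Km+q,\qquad f_{\rm w}(x,t)=\bar g+A\sin\big[2k_1x-\Omega t+\vartheta(t)\big],\qquad \vartheta(t)=\theta+(\nu-1)Ut .
\label{wave}
\end{equation}
This is Eq.~(\ref{profile}) with $2\phi=\vartheta(t)-\Omega t-\pi/2$. In the actual protocol, called the staircase $(\nu,q,\theta)$, the phase is held constant and is reset to this linear function whenever $2\phi$ lags behind it by $\sigma$. Thus $|f-f_{\rm w}|\le A\sigma$, and a time $O(\sigma^{1/2})$ contains $O(\Omega\sigma^{-1/2})=O(V_0^{33/8})$ quenches.

The mechanism is simple. A boson that shares its well with others feels the modulated interaction as a moving grating. The grating supplies the momentum and energy needed to reach the transit orbital, while the partners stay behind. The frequency $\Omega-(\nu-1)U$ selects the wells that hold $\nu$ bosons.

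\subsection{Effective coupling}

On $\mathcal M$ define $H_U=\frac U2\sum_j\hat n_j(\hat n_j-1)$ and $R(t)=\exp[-it(N\sigma^{-2}+\Omega b^\dagger b+H_U)]$. The operator $R(t)$ only multiplies number states by phases. Let
\begin{equation}
\mathcal H(\nu,q,\theta)=\lambda_\nu\sum_{j=1}^me^{i(qX_j+\theta)}\,b^\dagger\,\ket{\nu-1}_j\!\bra{\nu}+{\rm H.c.},
\label{TC}
\end{equation}
where $\ket{\nu-1}_j\!\bra\nu$ lowers the occupation of well $j$ from $\nu$ to $\nu-1$. This is a Tavis-Cummings Hamiltonian \cite{TC}, with the transit orbital in the role of the cavity.

\medskip\noindent\textbf{Proposition.} {\it Apply the staircase $(\nu,q,\theta)$ during $[t_0,t_0+\tau]$, with $\tau\le C\sigma^{1/2}$. For every normalized $\Phi\in\mathcal M$,}
\begin{equation}
\big\|\mathcal U(t_0+\tau,t_0)R(t_0)\Phi-R(t_0+\tau)e^{-i\tau\mathcal H(\nu,q,\theta)}\Phi\big\|\le C\big(\tau\sigma^{-1/4}+\sigma^{1/2}\big).
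\label{prop}
\end{equation}

\noindent{\it Proof.} (i) {\it Projected dynamics.} Write $f_{\rm w}=\sum_{s=0,\pm1}e^{-is\Omega t}f_s$ with $f_0=\bar g$ and $f_1=f_{-1}^*=(A/2i)e^{i(2k_1x+\vartheta)}$. By Eq.~(\ref{high}),
\begin{equation}
f_1u_K=\frac A4\sqrt{\frac2L}\;e^{i(qx+\vartheta)}\big(1-e^{2iKx/m}\big)+O(1/V_0).
\end{equation}
One integration by parts shows that the rapidly oscillating term contributes $O(\sigma^{-3/2}/K)$ when integrated against three Wannier functions. Using $\int G_j^3=\pi^{-1/4}\sqrt{2/3\sigma}$ and $\int G_j^4=1/\sqrt{2\pi}\sigma$ we obtain
\begin{equation}
\int f_1u_Kw_j^3=\lambda e^{i(qX_j+\vartheta)}+O(1),\qquad \int f_0w_j^4=U+O(1).
\end{equation}
The corresponding integrals with Wannier functions of different wells are $O(1)$. So are all integrals containing at least two factors $u_K$. Hence, in operator norm,
\begin{equation}
\sum_{k,s}P_{k+s}W[f_s]P_k=H_{\rm eff}(t)+O(1),\qquad
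H_{\rm eff}=H_U+\lambda\Big(e^{i\vartheta}\sum_je^{iqX_j}b^\dagger a_j^\dagger a_j^2+{\rm H.c.}\Big),
\label{eff}
\end{equation}
where $P_{-1}=P_{N+1}=0$. Let $\Phi(t)$ solve $i\dot\Phi=H_{\rm eff}\Phi$ with $\Phi(t_0)=e^{-iH_Ut_0}\Phi$, and put $\Phi_k=P_k\Phi(t)$. Then $\|\dot\Phi_k\|\le C/\sigma$, and Lemma 1 gives $\|\gamma\Phi_k\|\le C\sigma^{-1/2}$.

(ii) {\it Admixture of the other bands.} For $k=-1,\dots,N+1$ let
\begin{equation}
\xi_k=\sum_sW[f_s]\Phi_{k-s},\qquad \eta_k=(1-P_k)\xi_k ,
\end{equation}
and let $\Pi_k(\Lambda)$ be the spectral projector of $H_0$ onto $|H_0-E_k|\le\Lambda$. Appendix~B shows that the coupling to nearly resonant states outside $\mathcal M$ is weak:
\begin{equation}
\|\Pi_k(\Lambda)\eta_k\|\le C\Lambda^{1/4},\qquad 1\le\Lambda\le\sigma^{-2}.
\label{leak}
\end{equation}
The remaining states are included through the first-order correction
\begin{equation}
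\chi_k=(E_k-H_0)^{-1}\big[1-\Pi_k(\sigma^{-1})\big]\eta_k=\chi_k'+\chi_k'',\qquad \chi_k'=\Pi_k(\sigma^{-2})\chi_k .
\end{equation}
Summing Eq.~(\ref{leak}) over dyadic values of $\Lambda$ between $\sigma^{-1}$ and $\sigma^{-2}$ gives $\|\chi_k'\|\le C\sigma^{3/4}$. Lemma 1 then gives $\|\gamma\chi_k'\|\le C\sigma^{1/4}$.

For the other part, the adjoint of Eq.~(\ref{trace}) yields $\|\Delta_{E_k}^{-1/2}\eta_k\|\le C\sigma^{1/2}\sum_s\|\gamma\Phi_{k-s}\|\le C$. Thus $\|\Delta_{E_k}^{1/2}\chi_k''\|\le C$, which implies $\|\chi_k''\|\le C\sigma$ and $\|\gamma\chi_k''\|\le C\sigma^{1/2}$. A time derivative acts on $\Phi_{k-s}$ or on $\vartheta$ and costs a factor $C/\sigma$ in the same estimates. Altogether
\begin{equation}
\|\chi_k\|\le C\sigma^{3/4},\qquad\|\gamma\chi_k\|\le C\sigma^{1/4},\qquad\|\dot\chi_k\|\le C\sigma^{-1/4}.
\label{chi}
\end{equation}

(iii) {\it Comparison with the exact evolution.} Insert $Z=\sum_ke^{-iE_kt}(\Phi_k+\chi_k)$ into the Schr\"odinger equation of the staircase. The remainders in Lemma 2 are
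\begin{align}
r_1&=\sum_ke^{-iE_kt}\Big[(E_k-H_0)\Phi_k+(i\dot\Phi_k-P_k\xi_k)-\Pi_k(\sigma^{-1})\eta_k+i\dot\chi_k\Big],\\
r_2&=-\sum_ke^{-iE_kt}\Big[f\gamma\chi_k+(f-f_{\rm w})\gamma\Phi_k\Big].
\end{align}
Equations (\ref{eff}), (\ref{leak}) and (\ref{chi}) give $\|r_1\|\le C\sigma^{-1/4}$ and $\|r_2\|\le C\sigma^{1/4}$. We apply Lemma 2 and drop $\chi_k$ at both ends of the interval. The exact state then differs from $\sum_ke^{-iE_kt}\Phi_k(t)=R(t)\tilde\Phi(t)$ by at most $C(\tau\sigma^{-1/4}+\sigma^{3/4})$, where $\tilde\Phi(t)=e^{iH_Ut}\Phi(t)$.

(iv) {\it Selection of the occupation number.} Since $a^\dagger a^2\ket\mu=(\mu-1)\sqrt\mu\ket{\mu-1}$, the vector $\tilde\Phi$ evolves under $\sum_{\mu=2}^N\mathcal H\big(\mu,q,\theta+(\nu-\mu)Ut\big)$. The terms with $\mu\ne\nu$ have norm $O(\lambda)$ and oscillate with frequencies of at least $U$. One integration by parts in the Duhamel formula bounds their effect by $C(\lambda/U)(1+\lambda\tau)\le C\sigma^{1/2}$. \hfill$\square$

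\subsection{Directed transport}

We now keep the wavevector fixed and quench only the phase.

\medskip\noindent\textbf{Theorem 2.} {\it Let $N=m+1$ and $k_1=K_0/2m$, where $K_0$ is an integer with $V_0^2+2m\le K_0\le2V_0^2$. For every integer $d$ there is a sequence of $O(V_0^{33/8})$ phase quenches, of total duration}
\begin{equation}
T=2\sqrt6\,\pi^{7/4}\,\frac{m-1}{ga}\,V_0^{-1/8},
\label{T2}
\end{equation}
{\it that maps every normalized state $\sum_jc_j\ket j$ to $\sum_jc_j\ket{j+d}$, with indices taken modulo $m$. This holds up to a global phase and an error of norm $O(V_0^{-1/16})$.}

\medskip\noindent{\it Proof.} Put $q_s=2s/m$. The Bloch states $\ket{q_s}=m^{-1/2}\sum_je^{-iq_sX_j}\ket j$, $s=0,\dots,m-1$, form an orthonormal basis of $\mathcal D$. The desired translation multiplies $\ket{q_s}$ by $e^{i\pi q_sd}$.

We generate these phases in the stages $s=1,\dots,m-1$. Stage $s$ uses the transit orbital $K=K_0-2s$, so that Eq.~(\ref{wave}) holds with $q=q_s$ at the same $k_1$. Let $\ket F$ have one boson in every well and one in transit. The space spanned by $\mathcal D$ and $\ket F$ is invariant under Eq.~(\ref{TC}), and on it
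\begin{equation}
\mathcal H(2,q_s,\theta)=\sqrt m\,\lambda_2\big(e^{i\theta}\ket F\!\bra{q_s}+{\rm H.c.}\big).
\end{equation}
Apply two staircases of duration $\pi/(2\sqrt m\lambda_2)$ each, the first with angle $0$ and the second with angle $\theta_s$. They map $\ket{q_s}\to-i\ket F\to-e^{-i\theta_s}\ket{q_s}$ and leave the other Bloch states unchanged. We choose $\theta_s=\pi-\pi q_sd$.

On $\mathcal D$ the operator $R(t)$ is a scalar independent of $K$, so the stages can be concatenated. The total time $(m-1)\pi/(\sqrt m\lambda_2)$ equals Eq.~(\ref{T2}). By the Proposition each of the $2(m-1)$ staircases contributes an error $O(\sigma^{1/4})$. \hfill$\square$

\medskip
By Sec.~\ref{S3} the theorem also applies to the ground state of any fixed profile. For the triple well it turns the tunneling channels identified in Ref.~\cite{PMS} into complete transitions: $d=1$ gives $\ket{1,2,1}\to\ket{1,1,2}$ and $d=-1$ gives $\ket{1,2,1}\to\ket{2,1,1}$. Both have fidelity $1-O(V_0^{-1/8})$.

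\section{Combined quenches of the wavevector and the phase}
\label{S5}

For larger fillings several wells can be resonant at the same time. Switching between $m$ neighboring wavevectors focuses the drive on one of them.

\medskip\noindent\textbf{Theorem 3.} {\it Let $N$ and $m$ be arbitrary, and let $\ket{\vec n}$ have $n_j\ge2$ and $n_l\ge1$ for two different wells $j$ and $l$. A sequence of $O(V_0^{33/8})$ quenches of $k_1$ and $\phi$ moves one boson from well $j$ to well $l$ in the time}
\begin{equation}
T=\frac\pi2\Big(\frac1{\lambda_{n_j}}+\frac1{\lambda_{n_l+1}}\Big)\le2\sqrt6\,\pi^{7/4}\,\frac{\sqrt m}{ga}\,V_0^{-1/8},
\label{T3}
\end{equation}
{\it up to a phase and an error of norm $O(V_0^{-1/16})$. Any two number states with the same set of occupied wells are connected by at most $N$ such moves.}

\medskip\noindent{\it Proof.} We keep $K$ fixed and use the wavevectors $k_1=(K+2s)/2m$ for $s=0,\dots,m-1$, which correspond to $q=q_s$. Since $m^{-1}\sum_se^{iq_s(X_i-X_j)}=\delta_{ij}$,
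\begin{equation}
\frac1m\sum_{s=0}^{m-1}\mathcal H(\nu,q_s,-q_sX_j)=\lambda_\nu\big(b^\dagger\ket{\nu-1}_j\!\bra\nu+{\rm H.c.}\big)\equiv\mathcal H_{\nu,j}.
\end{equation}
Set $t_\nu=\pi/2\lambda_\nu$ and $M=\lceil\sigma^{-1/4}\rceil$. Run through the $m$ staircases $(\nu,q_s,-q_sX_j)$ a total of $M$ times, applying each for a time $t_\nu/mM$. The generators have norm $O(1/t_\nu)$, so the product of the effective propagators equals $e^{-it_\nu\mathcal H_{\nu,j}}+O(1/M)$. Adding the errors (\ref{prop}) of the $mM$ staircases, the total error is at most
\begin{equation}
C\big(t_\nu\sigma^{-1/4}+M\sigma^{1/2}+1/M\big)\le C\sigma^{1/4}.
\end{equation}

For $\nu=n_j$, the operator $\mathcal H_{\nu,j}$ couples $\ket{\vec n}$ only to the number state in which one boson of well $j$ is in transit. These two states form a closed two-level system with coupling $\lambda_\nu$, so the population is transferred completely at $t_\nu$. We then repeat the construction with $\mathcal H_{n_l+1,l}$, which likewise moves the boson from the transit orbital into well $l$. The inequality in Eq.~(\ref{T3}) follows from $\lambda_\nu\ge\lambda_2$.

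If the initial and target states have the same occupied wells, every well with a surplus holds at least two bosons and every well with a deficit holds at least one. The surplus can therefore be moved one boson at a time. \hfill$\square$

\medskip
The time (\ref{T3}) is independent of the distance between the two wells. It decreases with the depth because $\lambda\propto\int w_j^3$ grows when the bosons of a well are compressed. There is no conflict with the bounds of Refs.~\cite{Schuch,Faupin,Vu}, since the transported boson leaves the lowest band.

\section{Conclusions}
\label{S6}

We have shown that quenches of a spatially modulated interaction can transport bosons completely and to a chosen well, at fixed interaction amplitude and with all bands taken into account. With one boson more than wells, phase quenches alone translate the extra boson coherently. Together with quenches of the wavevector they produce any rearrangement among the occupied wells. For a fixed accuracy and large depth, the shortest time $T_*$ for such a rearrangement obeys
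\begin{equation}
cV_0^{-1/4}\le T_*\le CV_0^{-1/8},
\end{equation}
whereas a single quench needs a time of at least $e^{c\sqrt{V_0}}$.

These statements hold at fixed $N$ and $m$, and we make no quantitative claim for the depth $V_0=6$ simulated in Ref.~\cite{PMS}. The wavevector, of order $V_0^2$, and the number of quenches are large. They were chosen to keep the estimates short and have not been optimized. An experiment would also require the one-dimensional contact model to remain valid up to the energy of the transit orbital.

Several questions remain open. It would be interesting to determine the exact exponent of $T_*$, and to find out numerically how close to the barrier tops the transit orbital can be placed. Our protocol needs a partner in the receiving well, so filling empty wells calls for a different process, such as the lifting of pairs.

\appendix

\section*{Appendix A: Proofs of the basic estimates}

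\noindent{\it Proof of Lemma 1.} We first show that, for every real $\mu$ and every $\ell>0$,
\begin{equation}
|\zeta(0)|^2\le C\int_{-\ell}^{\ell}\Big(\ell^{-1}|\zeta|^2+\ell^3|-2\zeta''+\mu\zeta|^2\Big)dz,
\label{ode}
\end{equation}
with an absolute constant. By scaling we may take $\ell=1$. A fundamental solution $\Gamma$ of $-2\partial_z^2+\mu$ is given by $-\sin(k|z|)/4k$ for $\mu=-2k^2$, by $-\sinh(k|z|)/4k$ for $\mu=2k^2\le2$, and by $e^{-k|z|}/4k$ for $\mu=2k^2>2$. In all cases $\Gamma$ and $\Gamma'$ are bounded on $[-1,1]$ uniformly in $\mu$. For a smooth cutoff $\omega$ supported in $(-1,1)$ and equal to one near the origin,
\begin{equation}
\zeta(0)=\int\omega\Gamma\,(-2\zeta''+\mu\zeta)\,dz+\int(4\omega'\Gamma'+2\omega''\Gamma)\,\zeta\,dz ,
\end{equation}
and Eq.~(\ref{ode}) follows from the Cauchy-Schwarz inequality.

Now let $\Lambda\ge\sigma^{-2}$ and let $\Psi$ belong to the spectral subspace $|H_0-E|\le\Lambda$. Extend $\Psi$ to an odd, $2L$-periodic function of $x_1$ and of $x_2$. This extension commutes with $H_0$ because $V$ is even about both walls. Put $Y=(x_1+x_2)/2$ and $z=x_1-x_2$. In the strip $|z|\le\ell=\Lambda^{-1/2}$ we have
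\begin{equation}
|V(x_1)+V(x_2)-2V(Y)|\le V_0z^2/2\le\Lambda .
\end{equation}
Hence $(-2\partial_z^2+\mathcal K)\Psi$ has norm at most $C\Lambda\|\Psi\|$ in the strip, where
\begin{equation}
\mathcal K=-\tfrac12\partial_Y^2+2V(Y)+\sum_{i\ge3}\big[-\partial_{x_i}^2+V(x_i)\big]-E
\end{equation}
is self-adjoint and independent of $z$. Expanding in the eigenfunctions of $\mathcal K$ and applying Eq.~(\ref{ode}) to each coefficient gives $\|\gamma\Psi\|\le C\Lambda^{1/4}\|\Psi\|$.

Finally, split a general $\Psi$ into dyadic spectral pieces $\Psi_n$ on which $\Delta_E$ is comparable to $\Lambda_n=2^n\sigma^{-2}$, $n\ge0$. Then
\begin{equation}
\|\gamma\Psi\|\le C\sum_n\Lambda_n^{1/4}\|\Psi_n\|\le C\Big(\sum_n\Lambda_n^{-1/2}\Big)^{1/2}\Big(\sum_n\Lambda_n\|\Psi_n\|^2\Big)^{1/2}\le C\sigma^{1/2}\|\Delta_E^{1/2}\Psi\| .
\end{equation}
\hfill$\square$

\medskip\noindent{\it Proof of Lemma 2.} We use Kato's smoothing argument \cite{Kato}. Extend $f$ constantly in time outside the interval, and let $\psi(t)$ be a normalized exact solution in $H_0^1$. Let $\omega(t)$ equal one on $[t_0,t_0+\tau]$ and vanish at a distance greater than $\sigma^2$ from it, with $|\dot\omega|\le C\sigma^{-2}$. Then $\tilde\psi=\omega\psi$ satisfies
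\begin{equation}
(i\partial_t-H_0+i\sigma^{-2})\tilde\psi=i(\dot\omega+\sigma^{-2}\omega)\psi+\gamma^\dagger f\gamma\tilde\psi .
\end{equation}
By Lemma 1 the resolvent $\mathcal G_E=(E-H_0+i\sigma^{-2})^{-1}$ obeys $\|\gamma\mathcal G_E\|\le C\sigma^{3/2}$ and $\|\gamma\mathcal G_E\gamma^\dagger\|\le C\sigma$ for all real $E$. A Fourier transform in time and Plancherel's theorem give
\begin{equation}
\|\gamma\tilde\psi\|_{L^2_t}\le C\sigma^{-1/2}(\tau+\sigma^2)^{1/2}+C\sigma\|\gamma\tilde\psi\|_{L^2_t}.
\end{equation}
The left side is finite because $\psi$ stays bounded in $H_0^1$ during finitely many quenches. For small $\sigma$ the last term can thus be absorbed.

Now integrate the identity $i\partial_t\braket{\psi|Z}=\braket{\psi|r_1}+\braket{\gamma\psi|r_2}$ over the interval and apply the Cauchy-Schwarz inequality in time. Since $\psi(t_0+\tau)$ ranges over a dense set of unit vectors, Eq.~(\ref{error}) follows. \hfill$\square$

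\section*{Appendix B: Resonant losses}

We prove Eq.~(\ref{leak}). It suffices to bound $\Pi_{k+s}(\Lambda)(1-P_{k+s})W[f_s]\Phi$ for a normalized $\Phi$ in the range of $P_k$. Such a state is a sum of boundedly many products of the eigenfunctions $u_1,\dots,u_m,u_K$. In each term the interaction acts on one pair $u_\alpha u_{\alpha'}$ and leaves the other bosons in their eigenstates. The pair is scattered into $u_pu_r$, where we may take $p\ge r$, with amplitude
\begin{equation}
I_{pr}=\int v\,u_pu_r\,dx,\qquad v=f_su_\alpha u_{\alpha'} .
\end{equation}
Suppose the initial pair contains $\kappa_0$ transit orbitals, and put $\kappa=\kappa_0+s$. The projector $\Pi_{k+s}(\Lambda)$ retains only pairs with
\begin{equation}
|\epsilon_p+\epsilon_r-2\sigma^{-2}-\kappa\Omega|\le\Lambda+C .
\label{window}
\end{equation}
We must show that $\sum|I_{pr}|^2\le C\Lambda^{1/2}$ over these pairs, omitting any that lead to the range of $P_{k+s}$.

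\medskip\noindent{\it Case $\kappa\le0$.} For $\kappa=-1$ no pair satisfies Eq.~(\ref{window}). For $\kappa=0$, Eq.~(\ref{low}) and $\Lambda\le\sigma^{-2}$ force $p,r\le m$. These terms are removed by $1-P_{k+s}$.

\medskip
In the remaining cases $\kappa\ge1$, so that $p\ge cK$. By Eq.~(\ref{high}) neighboring energies $\epsilon_p$ then differ by at least $cK\gg\Lambda$, and each $r$ has at most one partner $p$.

\medskip\noindent{\it Case $\kappa\ge1$ and $\kappa_0\ge1$.} Here $v$ contains the bounded function $u_K$, so $\|v\|\le C$. For $r\le V_0$ we have $\epsilon_r\le CK$, and only boundedly many values of $p$ occur. For each of them Bessel's inequality gives $\sum_r|I_{pr}|^2\le\|vu_p\|^2\le C$.

For $r>V_0$, Eq.~(\ref{high}) applies to both orbitals, with $\beta_p,\beta_r\le C$. We expand
\begin{equation}
\sin\Big(\frac{px}m-\beta\sin2x\Big)=\sum_{l\in\mathbb Z}J_l(\beta)\sin\frac{(p-2ml)x}{m},\qquad |J_l(\beta)|\le C2^{-|l|}.
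\end{equation}
The coefficients $\hat v(n)=\int v\cos(nx/m)\,dx$ satisfy $\sum_{n\in\mathbb Z}|\hat v(n)|^2\le C$, and
\begin{equation}
|I_{pr}|\le C\sum_l2^{-|l|/2}\big(|\hat v(p-r+2ml)|+|\hat v(p+r+2ml)|\big)+C/r .
\end{equation}
Equations (\ref{high}) and (\ref{window}) confine $(p-r)^2+(p+r)^2$ to an interval of length $C\Lambda$. Such an interval contains at most $C\Lambda^{1/2}$ perfect squares. Therefore at most $C\Lambda^{1/2}$ pairs share a given value of $p-r$ or of $p+r$. The triangle inequality in $\ell^2$ now gives $\sum|I_{pr}|^2\le C\Lambda^{1/2}$. This counting is of the type used by Zygmund \cite{Zygmund}.

\medskip\noindent{\it Case $\kappa=1$ and $\kappa_0=0$.} Now $v$ is large, and we use momentum conservation. Write $v=e^{iKx/m}\tilde v$. Since $u_\alpha$ and $u_{\alpha'}$ belong to the lowest band, $\tilde v$ vanishes at the walls and satisfies $\int|\tilde v|\le C$ and $\int|\tilde v'|\le C/\sigma$.

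Equation (\ref{window}) excludes $p>K$. For $p=K$ it forces $r\le m$, which is the desired transition and is removed by $1-P_{k+1}$. For $p<K$ it implies $\epsilon_r\ge cK$, hence $r\ge c\sqrt K\ge cV_0$, so Eq.~(\ref{high}) applies to both orbitals. Moreover $K^2-p^2=r^2+O(V_0)$ and $K+p\ge2r$, which gives $K-p\le r/2+o(1)$. All four integers $K\pm p\pm r$ therefore have modulus at least $r/4$.

Write the sines in Eq.~(\ref{high}) as exponentials and absorb the factors $e^{\pm i\beta_p\sin2x}$ and $e^{\pm i\beta_r\sin2x}$ into $\tilde v$. This preserves the bounds on $\tilde v$. One integration by parts yields $|I_{pr}|\le C/(\sigma r)$, and so
\begin{equation}
\sum|I_{pr}|^2\le C\sigma^{-2}\sum_{r\ge cV_0}r^{-2}\le C\sigma^2 .
\end{equation}
This completes the proof of Eq.~(\ref{leak}). \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Yamazaki} R. Yamazaki, S. Taie, S. Sugawa, and Y. Takahashi, Phys. Rev. Lett. \textbf{105}, 050405 (2010).
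\bibitem{Clark} L. W. Clark, L.-C. Ha, C.-Y. Xu, and C. Chin, Phys. Rev. Lett. \textbf{115}, 155301 (2015).
\bibitem{Arunkumar} N. Arunkumar, A. Jagannathan, and J. E. Thomas, Phys. Rev. Lett. \textbf{122}, 040405 (2019).
\bibitem{PMS} T. Pla{\ss}mann, S. I. Mistakidis, and P. Schmelcher, arXiv:1802.06693.
\bibitem{Rapp} \'A. Rapp, X. Deng, and L. Santos, arXiv:1207.0641.
\bibitem{Meinert} F. Meinert et al., arXiv:1602.02657.
\bibitem{Lin} L. Lin, Y. Ke, and C. Lee, arXiv:1910.09948.
\bibitem{Kuno} Y. Kuno and Y. Hatsugai, arXiv:2007.11215.
\bibitem{Viebahn} K. Viebahn et al., arXiv:2308.03756.
\bibitem{Bilokon} E. Bilokon, V. Bilokon, F. Gro{\ss}mann, J. R. Williams, and D. I. Bondar, arXiv:2602.20508.
\bibitem{Huang} B. Huang, Y. Ke, W. Liu, and C. Lee, arXiv:2401.10906.
\bibitem{Schuch} N. Schuch, S. K. Harrison, T. J. Osborne, and J. Eisert, arXiv:1010.4576.
\bibitem{Faupin} J. Faupin, M. Lemm, and I. M. Sigal, arXiv:2110.04313.
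\bibitem{Vu} T. V. Vu, T. Kuwahara, and K. Saito, arXiv:2307.01059.
\bibitem{Bloch} I. Bloch, J. Dalibard, and W. Zwerger, Rev. Mod. Phys. \textbf{80}, 885 (2008).
\bibitem{Chatterjee} B. Chatterjee, I. Brouzos, S. Z\"ollner, and P. Schmelcher, arXiv:1003.5155.
\bibitem{Cao} L. Cao, I. Brouzos, S. Z\"ollner, and P. Schmelcher, arXiv:1011.4219.
\bibitem{Sherson} J. F. Sherson, S. J. Park, P. Pedersen, N. Winter, M. Gajdacz, S. Mai, and J. Arlt, arXiv:1107.1643.
\bibitem{CZ} J. I. Cirac and P. Zoller, Phys. Rev. Lett. \textbf{74}, 4091 (1995).
\bibitem{Tichy} M. C. Tichy, K. M{\o}lmer, and J. F. Sherson, arXiv:1012.1457.
\bibitem{Simon} B. Simon, Ann. Inst. H. Poincar\'e A \textbf{38}, 295 (1983).
\bibitem{Olver} F. W. J. Olver, \textit{Asymptotics and Special Functions} (Academic Press, 1974), Chap.~6.
\bibitem{Agmon} S. Agmon, \textit{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, 1982).
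\bibitem{TC} M. Tavis and F. W. Cummings, Phys. Rev. \textbf{170}, 379 (1968).
\bibitem{Kato} T. Kato, Math. Ann. \textbf{162}, 258 (1966).
\bibitem{Zygmund} A. Zygmund, Studia Math. \textbf{50}, 189 (1974).
\end{thebibliography}

\end{document}
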